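# Line arrangements with many triple points, without projections, cubics or computers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kühne, Szemberg and Tutaj-Gasińska proved that for every $k\ge2$ there is an arrangement of $2^{k+1}-1$ lines meeting in triple points only. We prove this in a few lines, using only the additivity of squaring in characteristic two and the fact that a quartic has at most four roots. The field we use is the smallest possible for this configuration. We also give a computer-free proof of their second theorem, on the maximal number of triple points of $12$ to $19$ lines.

## 1. Introduction

A *triple point* of a line arrangement is a point on exactly three of its lines. Let $T_3(s)$ be the largest number of triple points of $s$ lines in a projective plane over any field. The results of [KST] are the following.

**Theorem A.** *For every $k\geq2$ there is an arrangement of $2^{k+1}-1$ lines that intersect in triple points only. For $k\ge4$ there is one over $\mathbb F_{2^{3k-4}}$.*

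**Theorem B.** *The numbers $T_3(s)$ satisfy:*

| $s$ | 12 | 13 | 14 | 15 | 16 | 17 | 18 | 19 |
|---|---|---|---|---|---|---|---|---|
| $T_3(s)$ | 19 | 23 or 24 | 28 | 35 | 37 | $\ge 40$ | 48 | 57 |

### Previous proofs

The proof of Theorem A in [KST] follows an idea of Limbos [L]. It projects $\mathbb P^k(\mathbb F_2)$ to a plane one dimension at a time, finding each centre of projection by a counting estimate.

The simplest previous proof I know is Roulleau's [R], which lowers the field to $\mathbb F_{2^{k+1}}$. It invokes the theorem that the chord-and-tangent law makes the smooth points of a cuspidal cubic a group isomorphic to $(K,+)$. It then identifies the chords that are tangents, deletes their common point, counts the remaining chords and dualizes.

The only proof of Theorem B I know is the computer-assisted one in [KST]. The bound $T_3(12)\le19$ uses a database of all rank-three matroids on twelve elements, followed by realizability computations. The $16$-line and $19$-line examples are verified by computer. The case of $13$ lines with $26$ triple points had been excluded in [L], and the lower bounds for $s=12,16,17$ go back to [BGS].

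### What is new

1. **A direct proof of Theorem A (§2).** It uses no curve, chord-and-tangent law, case distinction, duality, estimate or cited theorem. It works over every field of characteristic two with at least $2^{k+1}$ elements. Unlike the cubic argument, it also gives the version with $(q+1)$-fold points in [KST, Remark 3.5].
2. **The smallest field (§3).** We show that $\mathbb F_{2^{k+1}}$ is the smallest field for this configuration when $k\ge3$. This was checked by computer for $k=3$ and otherwise left open in [KST]. The paper [R] proves existence over this field, but not minimality.
3. **A proof of all of Theorem B by hand (§§4–5).** It uses two classical results: Pappus' theorem and the fact that there are only two Steiner triple systems of order $13$.

I claim new proofs, not new configurations. In particular, for $V=K$ the arrangement below is projectively equivalent to Roulleau's. Additive polynomials are classical [O], and the vectors $(a,a^q,a^{q^2})$ are familiar from Gabidulin codes and scattered subspaces [CMPZ, Example 2.5].

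## 2. Proof of Theorem A

**Theorem 1.** *Let $V$ be a finite additive subgroup of a field $K$ of characteristic two. The $|V|-1$ lines*
$$L_a:\quad x+ay+a^3z=0\qquad(a\in V,\ a\ne0)$$
*intersect in triple points only.*

*Proof.* The lines through a point $(x:y:z)$ correspond to the nonzero roots in $V$ of the nonzero polynomial
$$f(t)=xt+yt^2+zt^4 .$$
Since $f(a+b)=f(a)+f(b)$, two distinct nonzero roots $a,b\in V$ give four distinct roots $0,a,b,a+b\in V$. There are no others, because $\deg f\le4$. So the point $L_a\cap L_b$ lies on exactly three lines, namely $L_a$, $L_b$ and $L_{a+b}$. ∎

For any $m\ge k+1$, take $V$ to be a $(k+1)$-dimensional $\mathbb F_2$-subspace of $\mathbb F_{2^m}$. As $3k-4\ge k+1$ for $k\ge3$, **this proves Theorem A in full.**

**The same proof for every prime power $q$.** Let $V$ be a $(k+1)$-dimensional $\mathbb F_q$-subspace of $\mathbb F_{q^m}$, and take the lines
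$$ax+a^qy+a^{q^2}z=0\qquad(a\in V,\ a\ne0).$$
Two elements $a,b$ give the same line exactly when $a^{q-1}=b^{q-1}$, that is, when $a/b\in\mathbb F_q$. So there are $(q^{k+1}-1)/(q-1)$ lines. The roots in $V$ of $xt+yt^q+zt^{q^2}$ form an $\mathbb F_q$-space of dimension at most two. Hence every point lies on $0$, $1$ or $q+1$ lines. This needs only $m\ge k+1$, whereas [KST, Remark 3.5] takes $m=3k-5$.

## 3. The field is optimal

**Proposition 2.** *Let $V=\mathbb F_2^n$ with $n\geq4$. Suppose that $L_a$, for $0\ne a\in V$, are distinct lines over a finite field $K$, and that three of them are concurrent exactly when their indices sum to zero. Then $|K|=2^m$ with $m\ge n$.*

*Proof.* We first choose equations $\ell_a$ for the lines so that $a\mapsto\ell_a$ is additive, where $\ell_0=0$.

Let $a,b,c$ be a basis of a three-dimensional subspace $W$. Choose coordinates in which $L_a,L_b,L_c,L_{a+b+c}$ have equations $x,\ y,\ z,\ x+y+z$. Then $L_{a+b},L_{b+c},L_{a+c}$ must have equations $x+y,\ y+z,\ x+z$. These three lines are concurrent, so $2=0$ in $K$. Thus $|K|=2^m$, and our equations are additive on $W$.

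Now fix $e\ne0$ and an equation $\ell_e$. For $a\notin\{0,e\}$ there are unique equations $\ell_a,\ell_{a+e}$ with sum $\ell_e$. Any two vectors lie, together with $e$, in some three-dimensional $W$. The additive choice on $W$, scaled to include $\ell_e$, agrees with these equations by uniqueness. So $a\mapsto\ell_a$ is additive on $V$.

We finish with the argument for the rank-metric Singleton bound [D]. For $0\ne p\in K^3$, the $\mathbb F_2$-linear map $a\mapsto\ell_a(p)$ has kernel of dimension at most $2$. Its image in $K$ therefore has dimension at least $n-2$. Fix an $\mathbb F_2$-subspace $H\subset K$ of dimension $n-3$. The induced additive map
$$K^3\longrightarrow\operatorname{Hom}_{\mathbb F_2}(V,K/H)$$
is then injective. Hence $3m\le n(m-n+3)$, which is $(n-3)(m-n)\ge0$. ∎

## 4. Theorem B: the upper bounds

For Theorem B we work in the dual plane. Thus we consider sets of $s$ points and count *3-lines*, the lines containing exactly three of the points.

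Each point lies on at most $\lfloor (s-1)/2\rfloor$ 3-lines, so
$$T_3(s)\le\left\lfloor\frac s3\left\lfloor\frac{s-1}2\right\rfloor\right\rfloor .$$
This standard count gives the required upper bounds for $s=14,15,16,18,19$. It also gives $T_3(12)\le20$ and $T_3(13)\le26$.

If $13$ points have $t\in\{25,26\}$ 3-lines, then some point lies on at most $\lfloor 3t/13\rfloor=t-20$ of them. Deleting it leaves at least $20$. So, as in [KST], both remaining upper bounds follow from the next statement.

**Proposition 3.** *Over no field do twelve points have twenty 3-lines.*

A *Steiner triple system* is a set with a family of triples, called blocks, covering each pair exactly once. We use the following classical fact (see [C], [CD]): *up to isomorphism there are exactly two Steiner triple systems on $13$ points, and their automorphism groups have orders $39$ and $6$.*

### The two systems

Let $\mathcal C$ be the system on $\mathbb Z/13$ whose blocks are the translates of $\{0,1,4\}$ and $\{0,2,7\}$. Obtain $\mathcal N$ from it by replacing the blocks
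$$\{7,8,11\},\ \{1,3,8\},\ \{3,9,11\},\ \{1,7,9\}$$
with the following triples, which cover the same pairs:
$$\{1,3,9\},\ \{7,9,11\},\ \{1,7,8\},\ \{3,8,11\}.$$

For $i\in\mathbb Z/3$ put $(a_i,b_i,c_i,d_i)=3^i(9,2,10,8)$. The blocks of $\mathcal N$ are then $\{a_0,a_1,a_2\}$, $\{c_0,c_1,c_2\}$ and
$$
\begin{array}{lll}
\{0,a_i,c_i\}, & \{0,b_{i-1},d_{i+1}\}, & \\
\{a_i,b_{i+1},b_{i-1}\}, & \{a_i,d_{i+1},d_{i-1}\}, & \qquad(1)\\
\{c_i,a_{i+1},d_{i+1}\}, & \{c_i,a_{i-1},b_{i-1}\}, & \qquad(2)\\
\{c_i,b_i,d_i\}, & \{c_i,b_{i+1},d_{i-1}\}. & \qquad(3)
\end{array}
$$
This list is invariant under shifting the indices. It is also invariant under the involution that negates the indices and exchanges the letters $b$ and $d$.

Since $\mathcal C$ has an automorphism of order $13$ and $\mathcal N$ has one of order $2$, these are the two systems.

### Proof of Proposition 3

Suppose such twelve points exist. Each lies on exactly five 3-lines, so the pairs not on a 3-line form a perfect matching. Adjoin a symbol $*$ to each of these six pairs. Together with the 3-lines, this gives a Steiner triple system on $13$ points, which we identify with $\mathcal C$ or $\mathcal N$. Three of our twelve points are collinear exactly when they form a block.

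**Case 1: the system is $\mathcal C$, or it is $\mathcal N$ and $*\ne0$.** By the automorphisms above we may assume $*\in\{a_0,c_1,d_0\}=\{9,4,8\}$. The following eight blocks belong to both systems and avoid $*$:
$$
\begin{array}{llll}
\{2,3,6\}, & \{0,2,7\}, & \{1,2,5\}, & \{10,3,5\},\\
\{12,7,5\}, & \{0,3,12\}, & \{1,6,12\}, & \{10,6,7\}.
\end{array}
$$
Pappus' theorem, applied to the collinear triples $(2,3,6)$ and $(12,7,5)$, says that $0,1,10$ are collinear. But the block through $0$ and $1$ is $\{0,1,4\}$, a contradiction.

**Case 2: the system is $\mathcal N$ and $*=0$.** Send the line $a_0a_1a_2$ to infinity. Use barycentric coordinates $x_0+x_1+x_2=1$ with respect to the triangle $b_0b_1b_2$.

By the first block in (1), finite points collinear with $a_i$ have the same coordinate $x_i$. By the second, we can therefore write
$$d_0=(u_0,v_1,v_2),\qquad d_1=(v_0,u_1,v_2),\qquad d_2=(v_0,v_1,u_2).$$
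These points are distinct and their coordinates sum to $1$. Hence, for all $i$,
$$u_i-v_i=\lambda,\qquad\text{where }\lambda=1-v_0-v_1-v_2\ne0. \tag{4}$$

By (2), the point $c_i$ has coordinates
$$(x_i,x_{i+1},x_{i-1})=(-u_{i+1},\,u_{i+1},\,1).$$
Here $u_{i+1}\neq0$, because $c_i\ne b_{i-1}$. The two collinearities (3) now read
$$v_{i+1}=u_{i+1}v_{i-1},\qquad v_i=-u_{i+1}u_{i-1}.$$
Substituting the second family of equations into the first gives $u_{i-1}=u_{i+1}^2$. Thus
$$(u_0,u_1,u_2)=(u,u^2,u^4),\qquad u^7=1,\qquad v_i=-u_i^{-1}.$$

By (4), $u+u^{-1}=u^2+u^{-2}$, that is, $(u-1)(u^3-1)=0$. With $u^7=1$ this forces $u=1$. Then (4) gives both $\lambda=2$ and $\lambda=4$. So $\lambda=2\lambda$, contradicting $\lambda\neq0$. ∎

## 5. Theorem B: the examples

### Fourteen and fifteen points

The dual of Theorem 1 with $V=\mathbb F_{16}$ has $15$ points and $\binom{15}2/3=35$ 3-lines, seven through each point. Deleting a point leaves $28$.

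### Seventeen, eighteen and nineteen points

We take the nineteenth roots of unity in $\mathbb F_{11^3}$. This is an orbit of a Singer subgroup, a standard source of point sets in finite geometry (see, for example, [DGMP]).

Let $F=\mathbb F_{11}[\zeta]/(\zeta^3+3\zeta^2-2\zeta-1)$, and let $\sigma:F\to\mathbb F_{11}$ be the coefficient of $\zeta^2$ in the basis $1,\zeta,\zeta^2$. The numbers $s_i=\sigma(\zeta^i)$ satisfy $s_{i+3}=s_i+2s_{i+1}-3s_{i+2}$. So $s_0,\dots,s_{21}$ are
$$0,0,1,8,0,6,1,9,3,10,7,2,7,1,2,3,7,9,1,\quad 0,0,1. \tag{5}$$

An element $w\in F$ is determined by $\sigma(w),\sigma(w\zeta),\sigma(w\zeta^2)$. Hence (5) shows that $\zeta^{19}=1$. The only nineteenth root of unity in $\mathbb F_{11}$ is $1$, which is not a root of our cubic. So $F$ is a field, and the powers $\zeta^i$, for $i\in\mathbb Z/19$, give $19$ distinct points of $\mathbb P(F)=\mathbb P^2(\mathbb F_{11})$.

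By (5), the line $\sigma=0$ contains exactly the points with exponents $0,1,4$. Multiplication by $\zeta$ and the Frobenius map are $\mathbb F_{11}$-linear, and act on exponents by $i\mapsto i+1$ and $i\mapsto 11i$. Multiplying the differences $\pm1,\pm3,\pm4$ of $\{0,1,4\}$ by powers of $11$ gives
$$\pm1,\pm8,\pm7;\qquad\pm3,\pm5,\pm2;\qquad\pm4,\pm6,\pm9.$$
These are all the nonzero residues modulo $19$. So every pair of our points lies on an image of the 3-line $\sigma=0$.

There are therefore $\binom{19}2/3=57$ 3-lines, nine through each point. Deleting one point leaves $48$, and deleting a second leaves $40$.

### Sixteen points

The value $37$ is due to [BGS], and drawings of such orchards with threefold symmetry appear in [P]. The symmetry allows a short verification.

In the real plane $\mathbb C$, put $\omega=e^{2\pi i/3}$, $T=\{1,\omega,\omega^2\}$ and $w=(1+i\sqrt{15})/4$. The equilateral triangles $T$ and $wT$ are exchanged by the three reflections $z\mapsto\omega^jw\bar z$. Take the following sixteen points:

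- the six vertices $T\cup wT$;
- the six midpoints of sides, $-\frac12T\cup-\frac12wT$;
- the centre $0$;
- the three points at infinity in the directions perpendicular to the three mirrors.

This set is invariant under the three reflections and under multiplication by $\omega$. The real parts of the vertices and midpoints are
$$
\begin{array}{ll}
T:\ \ 1,\ -\tfrac12,\ -\tfrac12; &\qquad -\tfrac12T:\ \ -\tfrac12,\ \tfrac14,\ \tfrac14;\\[3pt]
wT:\ \ \tfrac14,\ \tfrac{-1\pm3\sqrt5}8; &\qquad -\tfrac12wT:\ \ -\tfrac18,\ \tfrac{1\mp3\sqrt5}{16}.
\end{array}
$$

The lines perpendicular to the mirror of $z\mapsto w\bar z$ are the level sets of $\operatorname{Re}z+\operatorname{Re}(w\bar z)$. On the six pairs of mirror images, this function takes the distinct nonzero values
$$\tfrac54,\quad\tfrac{-5\pm3\sqrt5}8,\quad-\tfrac58,\quad\tfrac{5\mp3\sqrt5}{16}.$$
So each of our points at infinity lies on six affine 3-lines, and on no line containing three of our finite points. With the line at infinity, this gives nineteen 3-lines.

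The list of real parts shows that the side $\operatorname{Re}z=-\frac12$, the midline $\operatorname{Re}z=\frac14$ and the median $\operatorname{Im}z=0$ of $T$ each contain exactly three of our finite points. By symmetry, the sides, midlines and medians of both triangles are 3-lines. They carry eighteen different triples, so the total is $19+18=37$.

### Twelve and thirteen points

We use the thirteen points of [KST]. Take the ten points $(x,y)\in\mathbb F_7^2$ given by the first two rows below. Add the points at infinity of the lines $x=0$, $y=0$ and $y=x$.
$$
\begin{array}{c|cccccccccc|c}
 &&&&&&&&&&&\text{3-lines}\\ \hline
x&0&0&1&1&3&3&4&4&5&5&5\\
y&0&2&1&4&1&4&0&6&2&6&5\\
y-x&0&2&0&3&5&1&3&2&4&1&4\\ \hline
y-2x&0&2&6&2&2&5&6&5&6&3&2\\
y-3x&0&2&5&1&6&2&2&1&1&5&2\\
y-4x&0&2&4&0&3&6&5&4&3&0&1\\
y-5x&0&2&3&6&0&3&1&0&5&2&1\\
y-6x&0&2&2&5&4&0&4&3&0&4&2
\end{array}
$$
Each row describes one parallel class. An affine 3-line corresponds to a value occurring exactly twice in one of the first three rows, or exactly three times in another row. With the line at infinity there are $23$ 3-lines. The point $(1,1)$ lies on four of them, and deleting it leaves twelve points with $19$.

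This completes the proof of Theorem B. ∎

As in [KST], the exact values of $T_3(13)$ and $T_3(17)$ are not determined here.

## References

- **[BGS]** S. A. Burr, B. Grünbaum, N. J. A. Sloane, *The orchard problem*, Geom. Dedicata 2 (1974), 397–424.
- **[C]** F. N. Cole, *The triad systems of thirteen letters*, Trans. Amer. Math. Soc. 14 (1913), 1–5.
- **[CD]** C. J. Colbourn, J. H. Dinitz (eds.), *Handbook of Combinatorial Designs*, 2nd ed., Chapman & Hall/CRC, 2007.
- **[CMPZ]** B. Csajbók, G. Marino, O. Polverino, F. Zullo, *Generalising the scattered property of subspaces*, arXiv:1906.10590.
- **[D]** P. Delsarte, *Bilinear forms over a finite field, with applications to coding theory*, J. Combin. Theory Ser. A 25 (1978), 226–241.
- **[DGMP]** A. A. Davydov, M. Giulietti, S. Marcugini, F. Pambianco, *On sharply transitive sets in PG(2,q)*, Innov. Incidence Geom. 6–7 (2007–2008), 139–151.
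- **[KST]** L. Kühne, T. Szemberg, H. Tutaj-Gasińska, *Line arrangements with many triple points*, arXiv:2401.14766.
- **[L]** M. Limbos, *Projective embeddings of small Steiner triple systems*, Ann. Discrete Math. 7 (1980), 151–173.
- **[O]** O. Ore, *On a special class of polynomials*, Trans. Amer. Math. Soc. 35 (1933), 559–584.
- **[P]** E. Pegg Jr., *Cultivating new solutions for the orchard-planting problem*, Wolfram Blog, 2018.
- **[R]** X. Roulleau, *The cuspidal cubic and line arrangements with only triple points*, arXiv:2412.19334.
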